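\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\1}{\mathds{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[The classical LDA without Ruelle bounds]{Classical Density Functional Theory: The Local Density Approximation without Ruelle Bounds}
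\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jex, Lewin and Madsen have estimated the difference between the grand-canonical free energy of a classical gas at given density $\rho$ and its local approximation $\int f_T(\rho(x))\,\rd x$. We give a short, self-contained proof of their theorem, for the same interactions and all temperatures $T\geq0$, with a somewhat better error. The proof relies on averaging over the position of a cube and on convexity. It needs no Ruelle bounds and no chemical potentials.
\end{abstract}

\maketitle

\tableofcontents

In Density Functional Theory, a system of classical particles at temperature $T$ is described by $G_T[\rho]$, the smallest free energy among the states with one-particle density $\rho$~\cite{Evans-79}. This functional is almost never explicit. When $\rho$ is nearly constant on large regions, it is customary to use the \emph{Local Density Approximation} (LDA)
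\begin{equation}
G_T[\rho]\approx\int_{\R^d}f_T\big(\rho(x)\big)\,\rd x,
\label{eq:intro}
\end{equation}
in which $f_T(t)$ denotes the thermodynamic free energy per unit volume at density $t$.

For Coulomb systems, the LDA was justified by Lewin, Lieb and Seiringer \cite{LLS-18,LLS-20}. Their method was adapted to fermions with certain positive-definite short-range potentials in~\cite{Mietzsch-20} and to periodic densities in~\cite{CL-26}. For classical particles with a general superstable short-range interaction, the error in~\eqref{eq:intro} was estimated by Jex, Lewin and Madsen~\cite{JLM-25}, and we know of no other proof of their result. They pass by duality to a Gibbs state in an external potential, and control the interaction between subsystems with a quantitative version of Ruelle's bounds~\cite{Ruelle-70}, which they derive for this purpose. They also need convergence rates at fixed chemical potential, estimates on the chemical potential, the universal bounds of~\cite{JLM-23}, and separate arguments at $T=0$.

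In this paper we show that all of these tools can be avoided, thanks to three observations. First, Ruelle's bounds control the second moment of the number of particles in \emph{each} unit cell. If one cuts space along a randomly placed grid, only the \emph{sum} of these moments matters, and superstability bounds this sum by the energy, in any state. Second, the resulting inequality can be applied to a minimizer of the unconstrained problem which defines $f_T$. Seen through a randomly placed window, this minimizer has an exactly constant density, so we get the convergence rate at fixed density at once. Third, a bounded convex function is Lipschitz away from the ends of its interval of definition. This is enough to replace $\rho$ by a constant in a cube.

The individual techniques are not new. The general scheme of localizing from above and from below, and then distinguishing two kinds of tiles, comes from~\cite{LLS-18,LLS-20} and is also that of~\cite{JLM-25}. Averaging over a sliding grid goes back to~\cite{CLY-88,GS-95}, and it appears at $T=0$ in~\cite[Sec.~4]{JLM-25}. Our trial state is a discrete version of the one with corridors in~\cite{LLS-20} and~\cite[Sec.~5.2]{JLM-25}, and our use of convexity is a two-sided variant of the sub-additivity estimates in~\cite{LLS-20} and~\cite[Sec.~2.1]{JLM-25}. Averaging a state over translations and bounding mean second moments by the energy are standard in the variational theory of Gibbs measures, see for instance~\cite{Georgii-94}. Our contribution is to combine these ideas so that no local information on any state is required.

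Section~\ref{sec:main} contains the definitions, the theorem of~\cite{JLM-25}, and the stronger estimate which we actually prove. In Section~\ref{sec:apriori} we establish two localization inequalities and deduce \emph{a priori} bounds. Constant densities are treated in Section~\ref{sec:rate} and general ones in Section~\ref{sec:proof}. Apart from the existence of $f_T$, we only quote textbook properties of the relative entropy.

\section{Main result}\label{sec:main}

\subsection{Free energy at given density}

\subsubsection{Interaction potential}
Let $d\geq1$. A configuration is a finite unordered family $X=\{x_1,\dots,x_n\}$ of points of $\R^d$, and its energy is
$$H(X):=\sum_{1\leq i<j\leq n}w(x_i-x_j).$$
Our hypotheses on $w$ are those of~\cite{JLM-25}.

\begin{assumption}[Short-range potential]\label{ass:w}
The function $w:\R^d\to\R\cup\{+\infty\}$ is even and lower semi-continuous. There are $\kappa>0$, $r_0\geq0$, $0\leq\alpha<\infty$ and $s>d$ such that

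\smallskip
\noindent\textnormal{(1)} (superstability) for every configuration $X$ of $n$ points,
\begin{equation}
H(X)\geq\kappa^{-1}\,\#\big\{i<j\ :\ |x_i-x_j|\leq\kappa^{-1}\big\}-\kappa n;
\label{eq:superstable}
\end{equation}

\noindent\textnormal{(2)} (regularity) for every $x\in\R^d$,
\begin{equation}
\frac{\1(|x|<r_0)}{\kappa}\Big(\frac{r_0}{|x|}\Big)^\alpha-\frac{\kappa}{1+|x|^s}\leq w(x)\leq\kappa\1(|x|<r_0)\Big(\frac{r_0}{|x|}\Big)^\alpha+\frac{\kappa}{1+|x|^s}.
\label{eq:regular}
\end{equation}
\end{assumption}

\subsubsection{Grand-canonical free energy}
A state $\bP$ is the law of a random configuration $X$. Equivalently, it is a sequence of symmetric positive measures $\bP_n$ on $(\R^d)^n$, $n\geq0$, whose masses add up to one. Its density $\rho_\bP$ is the measure which gives the expected number of points in each Borel set. We always assume that $\cN(\bP):=\rho_\bP(\R^d)$ is finite. We write $\cU(\bP)\geq-\kappa\cN(\bP)$ for the expectation of $H(X)$, and
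$$\cS(\bP):=-\sum_{n\geq0}\int_{\R^{dn}}\bP_n\log(n!\,\bP_n)$$
for the entropy, which is $-\infty$ if some $\bP_n$ is not absolutely continuous. For $T\geq0$ we set $\cG_T(\bP):=\cU(\bP)-T\cS(\bP)$ and
\begin{equation}
\boxed{G_T[\rho]:=\inf_{\rho_\bP=\rho}\cG_T(\bP).}
\end{equation}
When $T=0$, all terms carrying a factor $T$ are to be omitted. The functional $G_T$ is translation-invariant. It is also convex, since $\rho_\bP$ and $\cU(\bP)$ are affine in $\bP$ and $\cS$ is concave.

\subsection{The thermodynamic limit}
Let $C_L:=[-L/2,L/2]^d$. For $t>0$, the free energy per unit volume is
\begin{equation}
f_T(t):=\lim_{\substack{N,L\to\infty\\ N/L^d\to t}}L^{-d}\inf\big\{\cG_T(\bP)\ :\ \bP\text{ is supported in }C_L,\ \cN(\bP)=N\big\}.
\label{eq:def_f}
\end{equation}
It is classical that this limit exists and defines a continuous function on $[0,\infty)$, with $f_T(0)=0$~\cite{Ruelle-69}. Note that~\eqref{eq:def_f} prescribes only the total mass of $\rho_\bP$.

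\subsection{The local density approximation}
As in~\cite{JLM-25}, the variations of $\rho$ on the scale $\ell$ are measured by
\begin{equation}
\boxed{\delta\rho_\ell(z):=\frac1\ell\Big(\operatorname*{ess\,sup}_{z+C_\ell}\rho-\operatorname*{ess\,inf}_{z+C_\ell}\rho\Big).}
\end{equation}
Here is the main theorem of that work.

\begin{theorem}[Local Density Approximation~\cite{JLM-25}]\label{thm:lda}
Let $w$ satisfy Assumption~\ref{ass:w} with $s>d+1$. Fix $M>0$, $T\geq0$, $p\geq1$ and
\begin{equation}
b>\begin{cases}2-\frac1{2p}&\text{for }p\geq2,\\ \frac32+\frac1{2p}&\text{for }1\leq p<2.\end{cases}
\label{eq:cond_b}
\end{equation}
Then, for some $C=C(M,T,w,d,p,b)$, the inequality
\begin{equation}
\left|G_T[\rho]-\int_{\R^d}f_T(\rho)\right|\leq\frac{C}{\sqrt\ell}\left(\int_{\R^d}\sqrt\rho+\ell^{bp}\int_{\R^d}(\delta\rho_\ell)^p\right)
\label{eq:lda}
\end{equation}
holds for all $\ell>0$ and all $0\leq\rho\leq M$ with $\sqrt\rho\in L^1(\R^d)$.
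\end{theorem}

We obtain it from the following estimate, which involves no exponents and is proved in Section~\ref{sec:proof}.

\begin{theorem}[Linear error bound]\label{thm:linear}
Let $w$ satisfy Assumption~\ref{ass:w} with $s>d+1$, and fix $M>0$ and $T\geq0$. Then, for some $C=C(M,T,w,d)$, the inequality
\begin{equation}
\boxed{\left|G_T[\rho]-\int_{\R^d}f_T(\rho)\right|\leq C\int_{\R^d}\Big(\frac\rho\ell+\min\big\{\rho,\ell\,\delta\rho_\ell\big\}\Big)}
\label{eq:linear}
\end{equation}
holds for all $\ell>0$ and all $0\leq\rho\leq M$ with $\rho,\ \rho\log\rho\in L^1(\R^d)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lda}]
Since $\rho\leq M$, both $\rho$ and $\rho|\log\rho|$ are bounded by a multiple of $\sqrt\rho$, so Theorem~\ref{thm:linear} applies. Taking $\ell=1$ in~\eqref{eq:linear} bounds the left side by $2C\sqrt M\int\sqrt\rho$, which proves~\eqref{eq:lda} for all $\ell\leq1$.

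Let now $\ell\geq1$, so that $\rho/\ell\leq\sqrt{M\rho/\ell}$. For any $\omega\geq0$ we have
$$\min\{\rho,\omega\}\leq\sqrt{\rho/\ell}+\ell^{p-1}\omega^p.$$
Indeed, $\min\{\rho,\omega\}\leq\sqrt{\rho\omega}\leq\sqrt{\rho/\ell}$ if $\omega\leq1/\ell$, and $\omega\leq\ell^{p-1}\omega^p$ otherwise. For $\omega=\ell\,\delta\rho_\ell$ the last term equals $\ell^{-1/2}\ell^{2p-1/2}(\delta\rho_\ell)^p$. Thus~\eqref{eq:lda} holds for every $b\geq2-\frac1{2p}$, and this range contains~\eqref{eq:cond_b}.
\end{proof}

As an illustration, let $\rho\geq0$ be $C^1$ with compact support and put $\rho_N=\rho(N^{-1/d}\,\cdot)$. Choosing $\ell=N^{1/(2d)}$ in~\eqref{eq:linear} gives
$$G_T[\rho_N]=N\int_{\R^d}f_T(\rho)+O\big(N^{1-\frac1{2d}}\big).$$
The remainder stated in~\cite{JLM-25} is $O(N^{1-1/(2bd)})$ with $b>7/4$.

\section{A priori estimates}\label{sec:apriori}

From now on $s>d+1$, and $C$ denotes constants which depend only on $M,T,w,d$. A \emph{density} is a bounded function $\rho\geq0$ such that $\rho$ and $\rho\log\rho$ are integrable.

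\subsection{Excess free energy}
We subtract the free energy of the ideal gas. With $\eta(t):=t(\log t-1)$, let
\begin{equation}
\boxed{E[\rho]:=G_T[\rho]-T\int_{\R^d}\eta(\rho),\qquad e(t):=f_T(t)-T\eta(t).}
\end{equation}
The left side of~\eqref{eq:linear} is then $|E[\rho]-\int e(\rho)|$.

Given a density $\sigma$, let $\pi_\sigma$ be the Poisson state, $(\pi_\sigma)_n=e^{-\int\sigma}\sigma^{\otimes n}/n!$. Let $\cD(\bP\,\|\,\pi_\sigma)\in[0,\infty]$ be the relative entropy and set
$$\cE_\sigma(\bP):=\cU(\bP)+T\,\cD(\bP\,\|\,\pi_\sigma).$$
This is a convex function of $\bP$, and $\cE_\sigma(\bP)\geq\cU(\bP)$. Expanding the logarithm in the relative entropy gives
\begin{equation}
\cE_\sigma(\bP)=\cG_T(\bP)-T\int_{\R^d}\log\sigma\,\rd\rho_\bP+T\int_{\R^d}\sigma
\label{eq:identity}
\end{equation}
whenever $\log\sigma$ is $\rho_\bP$-integrable. In particular,
\begin{equation}
E[\rho]=\inf_{\rho_\bP=\rho}\cE_\rho(\bP)\geq-\kappa\int_{\R^d}\rho.
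\label{eq:E_inf}
\end{equation}

We write $\bP|_A$ for the law of $X\cap A$. If $(A_k)$ is a countable partition of $\R^d$, then $\pi_\sigma$ is the product of the $\pi_{\sigma\1_{A_k}}$. The super-additivity of the relative entropy with respect to a product measure (see~\cite{RR-67} and \cite[Chap.~15]{Georgii-11}) therefore reads
\begin{equation}
\sum_k\cD\big(\bP|_{A_k}\,\|\,\pi_{\sigma\1_{A_k}}\big)\leq\cD(\bP\,\|\,\pi_\sigma),
\label{eq:superadd}
\end{equation}
with equality when the $X\cap A_k$ are independent.

\subsection{Localization}
We fix a microscopic length $a$ and consider cubes of side length $\ell$, defined by
\begin{equation}
\boxed{a:=(2^{d+1}M)^{-1/d},\qquad Q_z:=z+[-\ell/2,\ell/2)^d.}
\end{equation}
If $\ell=ma$ with $m\in\N=\{1,2,\dots\}$, then every point of $\R^d$ lies in exactly $m^d$ of the cubes $Q_z$ with $z\in a\Z^d$. The first lemma builds a state from states in these cubes.

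\begin{lemma}[Gluing]\label{lem:glue}
Let $\ell=ma$ with $m\in\N$, and let $\theta:=\big(\frac m{m+1}\big)^d$. For every density $\rho\leq2^{d+1}M$,
\begin{equation}
E[\theta\rho]\leq\frac1{(m+1)^d}\sum_{z\in a\Z^d}E[\rho\1_{Q_z}]+\frac C\ell\int_{\R^d}\rho.
\label{eq:glue}
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:E_inf}, the series is well defined in $(-\infty,+\infty]$. Split $a\Z^d$ into the $(m+1)^d$ cosets $\Gamma$ of the sublattice $(m+1)a\Z^d$, and let $\Lambda_\Gamma:=\bigcup_{z\in\Gamma}Q_z$. For each $z\in\Gamma$ choose a state of density $\rho\1_{Q_z}$, and take the union of independent configurations with these laws. The union is almost surely finite since $\int\rho<\infty$, and it has density $\rho\1_{\Lambda_\Gamma}$. The relative entropies add up, by the equality case of~\eqref{eq:superadd}. Points in different cubes are at distance at least $a$, and $|w(x)|\leq C(1+|x|)^{-s}$ for $|x|\geq a$ by~\eqref{eq:regular}. Using independence and $\rho(y)\leq2^{d+1}M$, and optimizing over the states, we get
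\begin{equation}
E[\rho\1_{\Lambda_\Gamma}]\leq\sum_{z\in\Gamma}\left(E[\rho\1_{Q_z}]+C\int_{Q_z}\int_{\R^d\setminus Q_z}\frac{\rho(x)}{(1+|x-y|)^s}\,\rd y\,\rd x\right).
\label{eq:product}
\end{equation}
For given $x$ and $y$, the number of $z\in a\Z^d$ such that $x\in Q_z$ and $y\notin Q_z$ is at most $d\,m^{d-1}(1+|x-y|/a)$, as one sees by counting one coordinate at a time. Since $s-1>d$, the double integrals in~\eqref{eq:product} add up to at most $Cm^{d-1}\int\rho$ when $z$ runs over all of $a\Z^d$.

The average of $\1_{\Lambda_\Gamma}$ over the cosets is the constant $\theta$. The convexity of $G_T$ and the identity $\eta(\theta\rho)=\theta\eta(\rho)+\rho\,\theta\log\theta$ therefore give
$$E[\theta\rho]\leq\frac1{(m+1)^d}\sum_\Gamma E[\rho\1_{\Lambda_\Gamma}]-T\theta\log\theta\int_{\R^d}\rho.$$
We insert~\eqref{eq:product} and use $-\theta\log\theta\leq1-\theta\leq d/m=da/\ell$.
\end{proof}

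The second lemma goes in the opposite direction. It replaces the Ruelle bounds, and it is important that it holds for an arbitrary state.

\begin{lemma}[Cutting]\label{lem:cut}
For every $\ell>0$, every density $\sigma$ and every state $\bP$,
\begin{equation}
\frac1{\ell^d}\int_{\R^d}\cE_{\sigma\1_{Q_z}}\big(\bP|_{Q_z}\big)\,\rd z\leq\cE_\sigma(\bP)+\frac C\ell\Big(\cE_\sigma(\bP)+(\kappa+1)\cN(\bP)\Big).
\label{eq:cut}
\end{equation}
\end{lemma}

\begin{proof}
Apply~\eqref{eq:superadd} to the tiling $(Q_z)_{z\in\tau+\ell\Z^d}$ and average over $\tau\in C_\ell$. This gives
\begin{equation}
\frac1{\ell^d}\int_{\R^d}\cD\big(\bP|_{Q_z}\,\|\,\pi_{\sigma\1_{Q_z}}\big)\,\rd z\leq\cD(\bP\,\|\,\pi_\sigma).
\label{eq:cut_entropy}
\end{equation}

Next we consider the energy of a configuration $X$ of $n$ points. The set of $z$ for which $Q_z$ contains two given points $x,y$ has measure $\ell^dh(x-y)$, where
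$$h(x):=\prod_{\nu=1}^d\big(1-|x^{(\nu)}|/\ell\big)_+,\qquad 0\leq1-h(x)\leq\sqrt d\,|x|/\ell.$$
The lower bound in~\eqref{eq:regular} implies $h(x)w(x)\leq w(x)+C\ell^{-1}(1+|x|)^{1-s}$. Hence
\begin{equation}
\frac1{\ell^d}\int_{\R^d}H(X\cap Q_z)\,\rd z\leq H(X)+\frac C\ell\sum_{i<j}\frac1{(1+|x_i-x_j|)^{s-1}}.
\label{eq:cut_energy}
\end{equation}
Tile $\R^d$ by cubic cells of diameter $\kappa^{-1}$, indexed by $k\in\Z^d$, and let $n_k$ be the number of points of $X$ in the cell $k$. Then
\begin{align*}
\sum_{i<j}\frac1{(1+|x_i-x_j|)^{s-1}}&\leq C\sum_{k,k'}\frac{n_kn_{k'}}{(1+|k-k'|)^{s-1}}\\
&\leq C\sum_kn_k^2\leq C\big(H(X)+(\kappa+1)n\big).
\end{align*}
The second inequality uses $2n_kn_{k'}\leq n_k^2+n_{k'}^2$ and $s-1>d$. The third holds because $\sum_kn_k(n_k-1)\leq2\kappa(H(X)+\kappa n)$ by~\eqref{eq:superstable}. We insert this in~\eqref{eq:cut_energy}, take the expectation, and add $T$ times~\eqref{eq:cut_entropy}. Since $\cU(\bP)\leq\cE_\sigma(\bP)$, we obtain~\eqref{eq:cut}.
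\end{proof}

\subsection{Universal bounds}
Part (i) of the next lemma is the bounded case of the universal bounds of~\cite{JLM-23}. Here it follows from Lemma~\ref{lem:glue}.

\begin{lemma}[Boundedness and continuity]\label{lem:bounds}
\textnormal{(i)} For every density $\rho\leq2M$,
$$|E[\rho]|\leq C\int_{\R^d}\rho.$$
\textnormal{(ii)} If $\rho\leq M$ is a density and $|\rho'-\rho|\leq\eps\rho$ with $0\leq\eps\leq1$, then
$$\big|E[\rho']-E[\rho]\big|\leq C\eps\int_{\R^d}\rho.$$
\end{lemma}

\begin{proof}
(i) The lower bound is~\eqref{eq:E_inf}. If $\sigma$ is a density with $\int\sigma\leq1$, the state given by $\bP_0=1-\int\sigma$ and $\bP_1=\sigma$ has zero energy and $-\cS(\bP)\leq\int\sigma\log\sigma$. Hence $E[\sigma]\leq T\int\sigma$. For $\ell=a$, our choice of $a$ ensures that this applies to each $\sigma=2^d\rho\1_{Q_z}$. The upper bound is then~\eqref{eq:glue} with $m=1$, for the density $2^d\rho$.

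(ii) Write $\rho'=(1+\eps u)\rho$ with $|u|\leq1$. For $\lambda\in[-1,1]$ let
\begin{align*}
g(\lambda)&:=G_T[(1+\lambda u)\rho]-T\int_{\R^d}(1+\lambda u)\rho\log\rho\\
&\phantom{:}=E[(1+\lambda u)\rho]+T\int_{\R^d}\rho\,\eta(1+\lambda u).
\end{align*}
The first expression shows that $g$ is convex. The second and (i) show that $|g|\leq C\int\rho$. By convexity,
$$\eps\big(g(0)-g(-1)\big)\leq g(\eps)-g(0)\leq\eps\big(g(1)-g(0)\big),$$
so $|g(\eps)-g(0)|\leq C\eps\int\rho$. Finally, $0\leq\eta(1+\eps u)-\eta(1)\leq\eps^2$.
\end{proof}

We can now remove the factor $\theta$ from~\eqref{eq:glue}. Let $\rho\leq M$ and $\ell=ma$. By (ii), replacing $E[\theta\rho]$ by $E[\rho]$ costs at most $C(1-\theta)\int\rho$. By (i), so does replacing $(m+1)^{-d}=\theta m^{-d}$ by $m^{-d}$. Since $1-\theta\leq da/\ell$, we find
\begin{equation}
E[\rho]\leq\frac1{m^d}\sum_{z\in a\Z^d}E[\rho\1_{Q_z}]+\frac C\ell\int_{\R^d}\rho.
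\label{eq:glue2}
\end{equation}

\section{Convergence rate at fixed density}\label{sec:rate}

Each of the two localization inequalities gives one half of the following estimate, whose error is of the order of the surface of the cube.

\begin{proposition}[Constant densities]\label{prop:rate}
For $0\leq t\leq M$ and $\ell=ma$ with $m\in\N$, we have
\begin{equation}
\left|\frac{E[t\1_{C_\ell}]}{\ell^d}-e(t)\right|\leq\frac{Ct}\ell,\qquad |e(t)|\leq Ct.
\label{eq:rate}
\end{equation}
\end{proposition}

\begin{proof}
The second bound follows from the first with $m=1$ and from Lemma~\ref{lem:bounds}(i). To prove the first, we may assume $t>0$. We keep $t$ and $\ell$ fixed and let $L\to\infty$.

\medskip
\noindent\textbf{Lower bound.}
Take $L$ such that $N:=tL^d\in\N$. Every state of density $t\1_{C_L}$ is admissible in~\eqref{eq:def_f}, hence $E[t\1_{C_L}]\geq e(t)L^d+o(L^d)$. We apply~\eqref{eq:glue2} to $\rho=t\1_{C_L}$. There are $(L/a)^d+O(L^{d-1})$ cubes $Q_z$, $z\in a\Z^d$, inside $C_L$, and each contributes $E[t\1_{C_\ell}]$ to the sum. The $O(L^{d-1})$ other cubes which meet $C_L$ contribute $O(1)$ each, by Lemma~\ref{lem:bounds}(i). After dividing by $L^d$, we obtain in the limit
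$$e(t)\leq\frac{E[t\1_{C_\ell}]}{\ell^d}+\frac{Ct}\ell.$$
In particular, $e(t)\leq Ct$.

\medskip
\noindent\textbf{Upper bound.}
This time take $L$ such that $N:=t(L+\ell)^d\in\N$. By~\eqref{eq:def_f}, there are states $\bP$ supported in $C_L$ with $\cN(\bP)=N$ and $\cG_T(\bP)=f_T(t)L^d+o(L^d)$. For $\sigma:=t\1_{C_{L+2\ell}}$, the identity~\eqref{eq:identity} gives
$$\cE_\sigma(\bP)=\cG_T(\bP)-TN\log t+Tt(L+2\ell)^d=e(t)L^d+o(L^d).$$
Let $\bP^z$ be the law of $(X\cap Q_z)-z$, which is a state in $Q_0$, and define
$$\overline\bP:=\frac1{(L+\ell)^d}\int_{C_{L+\ell}}\bP^z\,\rd z.$$
If $z\notin C_{L+\ell}$, then $Q_z$ does not meet $C_L$. Thus, for every Borel set $A\subset Q_0$,
$$\rho_{\overline\bP}(A)=\frac1{(L+\ell)^d}\int_{\R^d}\rho_\bP(A+z)\,\rd z=\frac{N|A|}{(L+\ell)^d}=t|A|.$$
So $\overline\bP$ has exactly the density $t\1_{Q_0}$, whatever $\rho_\bP$ may be. Since $\sigma=t$ on $Q_z$ for $z\in C_{L+\ell}$, it follows from~\eqref{eq:E_inf}, convexity and translation invariance that
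$$E[t\1_{C_\ell}]\leq\cE_{t\1_{Q_0}}(\overline\bP)\leq\frac1{(L+\ell)^d}\int_{C_{L+\ell}}\cE_{\sigma\1_{Q_z}}\big(\bP|_{Q_z}\big)\,\rd z.$$
For $z\notin C_{L+\ell}$ the integrand is non-negative, because $\bP|_{Q_z}$ has no particles. We may therefore extend the integral to $\R^d$ and apply Lemma~\ref{lem:cut}. In the limit we find
$$\frac{E[t\1_{C_\ell}]}{\ell^d}\leq e(t)+\frac C\ell\big(e(t)+(\kappa+1)t\big)\leq e(t)+\frac{Ct}\ell.\qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{thm:linear} on the local density approximation}\label{sec:proof}

Let $\rho\leq M$ be a density. We show that for $\ell=ma$ with $m\in\N$,
\begin{equation}
\left|E[\rho]-\int_{\R^d}e(\rho)\right|\leq C\int_{\R^d}R,\qquad R:=\frac\rho\ell+\min\big\{\rho,2\ell\,\delta\rho_{2\ell}\big\}.
\label{eq:goal}
\end{equation}
This implies~\eqref{eq:linear} at any length $\ell'>0$. Indeed, if $\ell'\geq2a$ we choose $\ell=ma\in[\ell'/4,\ell'/2]$ and note that $2\ell\,\delta\rho_{2\ell}\leq\ell'\delta\rho_{\ell'}$. If $\ell'<2a$ we choose $\ell=a$, for which $R\leq C\rho\leq C\rho/\ell'$.

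\subsection{Free energy in one cube}
We claim that for every cube $Q=Q_z$, $z\in\R^d$,
\begin{equation}
\left|E[\rho\1_Q]-\int_Qe(\rho)\right|\leq C\int_QR.
\label{eq:one_cube}
\end{equation}
Let $r$ and $r+\omega$ be the essential infimum and supremum of $\rho$ on $Q$. For $x\in Q$ we have $Q\subset x+C_{2\ell}$, hence $\omega\leq2\ell\,\delta\rho_{2\ell}(x)$. Therefore $R\geq\rho/\ell+\min\{\rho,\omega\}$ on $Q$.

If $r\leq\omega$, then $\rho\leq2\min\{\rho,\omega\}\leq2R$ almost everywhere on $Q$. Both terms on the left of~\eqref{eq:one_cube} are bounded by $C\int_Q\rho$, due to Lemma~\ref{lem:bounds}(i) and~\eqref{eq:rate}, and the claim follows.

If $r>\omega$, let $t\in[r,r+\omega]$. By Lemma~\ref{lem:bounds}(ii) with $\eps=\omega/r$, both $E[\rho\1_Q]$ and $E[t\1_Q]$ are within $C\omega\ell^d$ of $E[r\1_Q]$. Together with Proposition~\ref{prop:rate}, this gives
$$\big|E[\rho\1_Q]-\ell^de(t)\big|\leq C\ell^d\Big(\frac t\ell+\omega\Big).$$
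We take $t=\rho(x)$ and average over $x\in Q$. Since now $\omega=\min\{\rho,\omega\}$ almost everywhere on $Q$, we again obtain~\eqref{eq:one_cube}.

\subsection{Lower bound}
Let $\bP$ be a state of density $\rho$. Then $\bP|_{Q_z}$ has density $\rho\1_{Q_z}$, so by~\eqref{eq:E_inf} and~\eqref{eq:one_cube},
$$\cE_{\rho\1_{Q_z}}\big(\bP|_{Q_z}\big)\geq E[\rho\1_{Q_z}]\geq\int_{Q_z}\big(e(\rho)-CR\big).$$
We integrate the two outer terms over $z$, apply Lemma~\ref{lem:cut} with $\sigma=\rho$, and minimize over $\bP$. The result is
$$\int_{\R^d}\big(e(\rho)-CR\big)\leq E[\rho]+\frac C\ell\left(E[\rho]+(\kappa+1)\int_{\R^d}\rho\right)\leq E[\rho]+\frac C\ell\int_{\R^d}\rho,$$
where the last step uses Lemma~\ref{lem:bounds}(i). Since $\rho/\ell\leq R$, this is one half of~\eqref{eq:goal}.

\subsection{Upper bound}
We insert~\eqref{eq:one_cube} in~\eqref{eq:glue2}. Every point lies in exactly $m^d$ of the cubes, so
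$$E[\rho]\leq\int_{\R^d}\big(e(\rho)+CR\big)+\frac C\ell\int_{\R^d}\rho.$$
This is the other half of~\eqref{eq:goal}. Theorems~\ref{thm:linear} and~\ref{thm:lda} are proved.\qed

\begin{remark}[Dependence on $M$]
The density bound enters our constants only through powers of $M$ and of $a=(2^{d+1}M)^{-1/d}$. Hence $C$ grows at most polynomially as $M\to\infty$, whereas the proof in~\cite{JLM-25} gives an exponential growth.
\end{remark}

\begin{remark}[Slower decay]
The condition $s>d+1$ was used only to integrate or sum $\ell^{-1}(1+|x|)^{1-s}$ in Lemmas~\ref{lem:glue} and~\ref{lem:cut}. The number of cubes counted in the first lemma is also at most $m^d$, and $1-h\leq1$ in the second. This function can therefore be replaced by $\min\{1,(1+|x|)/\ell\}(1+|x|)^{-s}$. For $\ell\geq2$, the same proof then gives~\eqref{eq:linear} with $\rho\,\ell^{-1}\log\ell$ in place of $\rho/\ell$ if $s=d+1$, and with $\rho\,\ell^{d-s}$ if $d<s<d+1$.
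\end{remark}

\end{document}
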